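# Discriminants of homogeneous bundles and hyperkähler zero loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no hyperkähler manifold of dimension at least six is the transversal zero locus of a completely reducible, globally generated homogeneous bundle on a rational homogeneous variety of Picard number one. Together with the known classification of fourfolds, this shows that the Beauville–Donagi and Debarre–Voisin fourfolds are the only such hyperkähler manifolds of dimension greater than two. The proof rests on two results valid on every $G/P$: a Morse–Bott theorem for general points of the discriminant, and a divisibility theorem for hyperkähler zero loci.

## 1. Introduction

We work over $\mathbb C$. Let $X=G/P$ be a rational homogeneous variety of dimension $d$, where $G$ is semisimple, simply connected, and acts with finite kernel. Call a homogeneous bundle $E$ *admissible* if it is a direct sum of globally generated irreducible bundles $E_i$. Put
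$$r_i=\operatorname{rk}E_i,\qquad r=\operatorname{rk}E,\qquad V=H^0(X,E).$$
Let $Z_s$ be the zero scheme of $s\in V$. These schemes are the fibres of
$$\pi:\mathcal Z=\{(x,s):s(x)=0\}\longrightarrow V,$$
and $\mathcal Z$ is a vector bundle over $X$. *Hyperkähler* means simply connected and projective, with $H^0(\Omega^2)$ spanned by a symplectic form.

Tevelev [T] studied such zero loci, their connectedness and their discriminants in order to describe the subalgebras of generic algebras. The same construction gives two of the few explicit locally complete families of hyperkähler manifolds:

- the Beauville–Donagi fourfolds [BD], cut out by $\operatorname{Sym}^3U^*$ on $\mathrm{Gr}(2,6)$;
- the Debarre–Voisin fourfolds [DV], cut out by $\Lambda^3U^*$ on $\mathrm{Gr}(6,10)$.

Here $U$ is the tautological bundle. It is natural to ask whether the construction gives further examples, especially in higher dimension; see the discussion in [F].

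**Previous results.** Using the enumeration method of Küchle [Kü], Benedetti [B] proved that there are no other hyperkähler *fourfolds* of this kind in classical Grassmannians. Lee and Park [LP] completed the classification of fourfolds for all $X$ of Picard number one. For ordinary Grassmannians, Inoue, Ito and Miura [IIM] reduced the classification of zero loci with trivial canonical bundle to a finite enumeration in each fixed dimension. We treat all higher dimensions at once.

**Theorem A.** *Let $X$ have Picard number one and let $E$ be admissible. No connected component of the zero locus of a transversal section of $E$ is a hyperkähler manifold of dimension at least $6$.*

With [B, Theorem 1.1] and [LP, Corollary 1.2], this gives the full classification.

**Corollary.** *If the zero locus of a general section of an admissible bundle on a rational homogeneous variety of Picard number one is hyperkähler, then it is a K3 surface, a Beauville–Donagi fourfold or a Debarre–Voisin fourfold.*

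The next two theorems hold for arbitrary Picard number. The first replaces the theory of Lefschetz pencils, which does not apply directly because $E$ need not be ample.

**Theorem B.** *Let $E$ be admissible and $\pi$ surjective. Let $D\subset V$ be an irreducible hypersurface consisting of non-transversal sections. Let $s\in D$ be general, and let $\Sigma\subset Z_s$ be the set of critical points of $\pi$ over $s$.*

1. *$\Sigma$ is smooth, and $K_\Sigma\cong(K_X\otimes\det E)|_\Sigma$.*
2. *The preimage of a small disc transverse to $D$ at $s$ is smooth. Near a point of $\Sigma$, its map to the disc is $z_0^2+\dots+z_c^2$ in suitable coordinates, where $c\ge0$ is the local codimension of $\Sigma$ in $Z_s$.*
3. *Each component of $\Sigma$ is a component of a transversal zero locus of an admissible bundle on a rational homogeneous variety $F\subsetneq X$. The Picard number of $F$ is at most that of $X$.*

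Let $\mathfrak g=\bigoplus\mathfrak g_j$ be the standard grading defined by $P$, and put $d_j=\dim\mathfrak g_j$ for $j>0$. Thus $d=\sum d_j$.

**Theorem C.** *Let $E$ be admissible with $\det E=K_X^{-1}$, and suppose that the general zero locus is hyperkähler of dimension $2m$. Then $m$ divides every $r_i$ and every $d_j$. Moreover, there is an isomorphism of algebras*
$$\bigoplus_{p,q}H^q(X,\Lambda^pE^*)\cong\mathbb C[t]/(t^{m+1}),\qquad t\in H^{d/m}\Big(X,\bigotimes_i\Lambda^{r_i/m}E_i^*\Big)^G .$$

In §4 we deduce from the existence of $t$ an inequality which both known fourfolds satisfy with equality. In §5 we use it to prove Theorem A, with no computer calculation. Theorem A makes no claim about higher Picard number or about bundles that are not completely reducible.

We use the following observation throughout. If some transversal zero locus is nonempty, then $\pi$ is surjective. Since $\mathcal Z$ is irreducible, all components of all transversal zero loci are then deformation equivalent. If one of them is hyperkähler, all are [Be].

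## 2. The general singular zero locus

For $x\in X$, let $P_x$ be its stabilizer. Identify $T_xX$ with the nilradical $\mathfrak n$ of an opposite parabolic subalgebra. Evaluation embeds $E_x^*$ in $V^*$. By the Borel–Weil theorem and complete reducibility,
$$V^*=E_x^*\oplus\mathfrak nV^*. \tag{1}$$
In the chart $u\mapsto e^ux$, the section $s$ has components $\langle e^u\eta,s\rangle$, for $\eta\in E_x^*$. So if $s(x)=0$, then
$$\langle\eta,ds_x(u)\rangle=\langle u\eta,s\rangle. \tag{2}$$

### Proof of Theorem B

The hypersurface $D$ is a component of the discriminant, hence a $G$-stable cone. Let $Y\subset V^*$ be its dual cone, let $\xi$ be a conormal vector to $D$ at $s$, and put $T=T_\xi Y$. Note that $\mathfrak g\xi\subset T$.

By projective duality [GKZ, Chapter 1], $\xi$ is general in $Y$ and $s$ is general in $T^\perp$. Let $\mathrm{II}$ be the Hessian at $\xi$ of the function $s|_Y$. Since the dual of $Y$ is a hypersurface, the radical of $\mathrm{II}$ is exactly $\mathbb C\xi$. Differentiating $y\mapsto\langle uy,s\rangle$ gives
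$$\mathrm{II}(u\xi,\zeta)=\langle u\zeta,s\rangle\qquad(u\in\mathfrak g,\ \zeta\in T). \tag{3}$$

**Step 1: the critical set.** Apply generic smoothness to a stratification of $\pi^{-1}(D)$. It shows that the image of $d\pi$ contains $T_sD$ at every $x\in Z_s$. The annihilator of this image is $\ker(ds_x)^*\subset E_x^*$. Thus at a critical point this kernel is $\mathbb C\xi$.

Conversely, if $x\in Z_s$ and $\xi\in E_x^*$, then $x$ is critical, by (2) and $\mathfrak g\xi\subset T$. Hence
$$\Sigma=Z_s\cap F_\xi,\qquad F_\xi=\{x:\xi\in E_x^*\}.$$

The scheme $F_\xi$ is the zero scheme of the section of $(V^*\otimes\mathcal O_X)/E^*$ defined by $\xi$. By (1), its tangent space at $x$ is
$$\{u\in\mathfrak n:u\xi\in E_x^*\}=\{u\in\mathfrak n:u\xi=0\}.$$
Therefore $F_\xi$ is smooth, and each connected component $F$ is an orbit of the connected stabilizer $G_\xi^\circ$.

**Step 2: proof of assertion 1.** For $x\in F$ put $J_x=T\cap E_x^*$. These spaces form a $G_\xi^\circ$-homogeneous bundle $J$ on $F$.

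At the base point $o\in X$, stratify $Y\cap E_o^*$ by smooth $P$-stable subvarieties $S$. Apply generic smoothness to the maps $G\times_PS\to Y$. For every $x\in F$ we obtain a smooth subvariety $S_x\subset Y\cap E_x^*$ through $\xi$ such that $T=\mathfrak n\xi+T_\xi S_x$. By (1),
$$J_x=T_\xi S_x,\qquad T=\mathfrak n\xi\oplus J_x. \tag{4}$$
In particular, there is an exact sequence
$$0\to J\to T\otimes\mathcal O_F\to N_{F/X}\to0 .$$

Let $E'\subset E|_F$ be the annihilator of $J$. It is the image of the evaluation map $T^\perp\otimes\mathcal O_F\to E|_F$. Since $s$ is general in $T^\perp$, Bertini's theorem shows that $s|_F$ is a transversal section of $E'$. Its zero locus is $\Sigma\cap F$. Finally,
$$K_F\otimes\det E'=K_X|_F\otimes\det N_{F/X}\otimes\det E|_F\otimes\det J=(K_X\otimes\det E)|_F .$$
Assertion 1 follows by adjunction.

**Step 3: proof of assertion 2.** Parametrize the disc as $s(z)=s+zs'+\cdots$, with $\langle\xi,s'\rangle=1$. Its preimage is smooth by Step 1. At $x\in\Sigma\cap F$ its tangent space is $W=\ker ds_x$. The equation $\langle e^u\xi,s(z)\rangle=0$ and (3) show that the Hessian of $z$ on $W$ is
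$$(u,v)\longmapsto-\mathrm{II}(u\xi,v\xi).$$

The function $s$ vanishes on $S_x$, so $J_x$ is isotropic for $\mathrm{II}$. It also contains the radical $\mathbb C\xi$. Hence $\mathrm{II}$ induces a nondegenerate form on $J_x^\perp/J_x$, where the orthogonal is taken with respect to $\mathrm{II}$.

By (2), (3) and the transversality in Step 2, we have for $u\in\mathfrak n$
$$u\xi\in J_x^\perp\iff ds_x(u)\in E'_x=ds_x(T_xF)\iff u\in W+T_xF .$$
Together with (4), this shows that $u\mapsto u\xi$ maps $W$ onto $J_x^\perp/J_x$, with kernel $W\cap T_xF=T_x\Sigma$. So the radical of the Hessian is exactly $T_x\Sigma$.

The holomorphic Morse–Bott lemma now gives the normal form. At least one square occurs, because $\pi^{-1}(D)$ is a divisor in $\mathcal Z$ and $s\in D$ is general, so $z$ is not locally constant.

**Step 4: proof of assertion 3.** Let $\widehat G$ be the product of $G$ with the torus rescaling the summands of $E$. Fix $x\in F$. After a shift on each summand, the grading defined by $P_x$ gives a cocharacter $\gamma$ of $\widehat G$ whose weights on $V^*$ are nonpositive, with zero weight space $E_x^*$. It fixes $\xi$.

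Choose a Levi subgroup $R$ of $\widehat G_\xi^\circ$ containing $\gamma$. Since $F$ is projective and homogeneous under $\widehat G_\xi^\circ$, we have $F=Rx$. Let $\gamma'$ be the sum of the Weyl conjugates of $\gamma$ in a maximal torus of $R$. It is central in $R$, its weights on $V^*$ are nonpositive, and its zero weight space $A$ satisfies $\xi\in A\subset E_x^*$.

The parabolic subgroup $P'$ defined by $\gamma'$ contains $R$ and preserves $A$. Thus $F\subset P'x\subset F_\xi$, and so $F=P'x$. Being a closed orbit of a parabolic subgroup, $F$ is a flag variety of a Levi subgroup $L'$ of $P'$, and its marked Dynkin diagram is a subdiagram of that of $X$. This bounds its Picard number.

Let $G'$ be the product of the simple factors of $L'$ acting nontrivially on $F$. The unipotent radical of $G'\cap P_x$ lies in that of $P_x$, so it acts trivially on $E_x^*$. Its conjugates generate $G'$, so $G'$ acts trivially on $A$ and fixes $\xi$. Hence $E'$ is $G'$-homogeneous and completely reducible. It is globally generated by construction.

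If $F=X$, then $G$ fixes $\xi$ and $E$ has a trivial summand. This contradicts the surjectivity of $\pi$. ∎

**Corollary 2.1.** *Suppose in addition that $\det E=K_X^{-1}$. The general zero locus is disconnected if and only if $c=0$ for some $D$ and some component $\Sigma_0$ of $\Sigma$. In that case its components are deformation equivalent to $\Sigma_0$.*

*Proof.* If $c=0$ never occurs, then $\pi$ is flat with reduced fibres outside codimension two in $V$. The finite part of its Stein factorization is then étale in codimension one. By purity of the branch locus it is étale, hence an isomorphism. So the fibres are connected.

Suppose $c=0$ along $\Sigma_0$. Then $2\Sigma_0$ is a connected component of the central fibre over the disc. Near this component, make the base change $z=y^2$ and normalize. The result is a smooth proper family. Its central fibre is the étale double cover of $\Sigma_0$ defined by the 2-torsion line bundle $\mathcal O(\Sigma_0)|_{\Sigma_0}$.

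Since $K_{\mathcal Z}$ is trivial, this line bundle is $K_{\Sigma_0}$, which is trivial by Theorem B. So the cover splits, and nearby fibres have two components that are deformations of $\Sigma_0$. ∎

## 3. Proof of Theorem C

Put $A^i=H^i(\mathcal Z,\mathcal O)$. These are finite graded $\mathbb C[V]$-modules.

**Step 1: the modules $A^i$ are free.** The canonical bundle of $\mathcal Z$ is trivial. By Kollár's theorems [Kol], the sheaves $R^i\pi_*\mathcal O=R^i\pi_*K_{\mathcal Z}$ are torsion-free, and
$$R\pi_*\mathcal O\cong\bigoplus_iR^i\pi_*\mathcal O[-i].$$
Grothendieck duality gives $R\mathcal Hom(R\pi_*\mathcal O,\mathcal O_V)\cong R\pi_*\mathcal O[2m]$. For $j>0$, the torsion module $\operatorname{Ext}^j(A^i,\mathbb C[V])$ is therefore a summand of the torsion-free module $A^{2m-i+j}$, and so vanishes. Thus $A^i$ is projective and graded, hence free.

The Koszul complex resolves $\mathcal O_{\mathcal Z}$ by a differential graded algebra that is flat over $V$. By freeness, for *every* $s\in V$ the algebra $A\otimes\mathbb C(s)$ is the hypercohomology algebra of the Koszul complex of $s$. It equals $H^*(Z_s,\mathcal O)$ when $Z_s$ has dimension $2m$. At the origin,
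$$A\otimes\mathbb C(0)=\bigoplus_{p,q}H^q(X,\Lambda^pE^*), \tag{5}$$
graded by $q-p$.

Looking at a general fibre, we see that $A^{2j}$ has rank one for $0\le j\le m$, and that all other $A^i$ vanish. Choose generators $t\in A^2$ and $t_m\in A^{2m}$. Write $t^m=g\,t_m$ with $g\in\mathbb C[V]$.

**Step 2: $g$ is a nonzero constant.** It does not vanish at any transversal section. Suppose that $D$ is a component of $\{g=0\}$, and take $s\in D$ general.

By Theorem B and Corollary 2.1, the singularities of $Z_s$ have the form $z_0^2+\dots+z_c^2=0$ with $c\ge1$. They are normal crossings or rational, hence Du Bois. Steenbrink's theorem on Du Bois degenerations ([S]; see also [KLSV, §2]) gives isomorphisms of algebras
$$H^*(Z_s,\mathcal O)\cong\operatorname{Gr}_F^0H^*(Z_s,\mathbb C)\cong\operatorname{Gr}_F^0H^*_{\lim}.$$
Here $F$ denotes the Hodge filtration, and the limit is taken along a transverse disc.

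By Verbitsky's theorem [V], the product map $\operatorname{Sym}^mH^2_{\lim}\to H^{2m}_{\lim}$ is injective. It is a morphism of mixed Hodge structures, so it remains injective on $\operatorname{Gr}_F^0$. Hence $t^m\neq0$ in $H^{2m}(Z_s,\mathcal O)$, contradicting $g(s)=0$.

It follows that the algebra (5) is $\mathbb C[t]/(t^{m+1})$.

**Step 3: divisibility.** In (5), the class $t$ spans the part of degree two. It is therefore $G$-invariant and lies in a single space $H^q(X,\bigotimes_i\Lambda^{p_i}E_i^*)$. The class $t^m$ spans the part of degree $2m$, which contains $H^d(X,\det E^*)=\mathbb C$. Hence $mq=d$ and $mp_i=r_i$.

Let $L$ be a Levi subgroup of $P$. The class $t$ comes from one irreducible summand of $\bigotimes_i\Lambda^{p_i}E_i^*$. Call the corresponding $L$-module $M$. By Bott's theorem [Bo], its highest weight is $w\rho-\rho$ for a Weyl group element $w$ of length $q$. Our convention is that the tangent weights are positive roots.

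By Kostant's theorem [Kos], $M$ occurs exactly once in $\Lambda^qT_o^*X$. It therefore lies in a single summand $\bigotimes_j\Lambda^{q_j}\mathfrak g_j^*$.

Represent $t$ by a Dolbeault form that is invariant under a compact form of $G$. Such a form is an element of $\operatorname{Hom}_L(\Lambda^qT_o^*X,M)$, so it has multidegree $(q_j)$. Its $m$th power is a nonzero form of top degree. Hence $mq_j=d_j$ for every $j$. ∎

## 4. A Casimir inequality

Fix an invariant form on $\mathfrak g$ that is positive on the real span of the roots. For a simple ideal $\mathfrak b$ of $[\mathfrak l,\mathfrak l]$, define the index $I_{\mathfrak b}(E)$ and the number $h_{\mathfrak b}$ by
$$\operatorname{tr}_{E_o}(xy)=I_{\mathfrak b}(E)\,(x,y),\qquad \operatorname{tr}_{\mathfrak b}(\operatorname{ad}x\operatorname{ad}y)=2h_{\mathfrak b}\,(x,y)\qquad(x,y\in\mathfrak b).$$
For any ideal $\mathfrak a$ of $[\mathfrak l,\mathfrak l]$, let $r(\mathfrak a)$ be the total rank of the $E_i$ on which $\mathfrak a$ acts nontrivially. Put
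$$R(\mathfrak a)=r(\mathfrak a)\max_{\mathfrak b\subset\mathfrak a}\big(h_{\mathfrak b}+I_{\mathfrak b}(E)\big).$$
Let $2\rho_P$ be the weight of $K_X^{-1}$.

**Proposition 4.1.** *Assume the hypotheses of Theorem C, with $m\ge2$. For every decomposition $[\mathfrak l,\mathfrak l]=\bigoplus\mathfrak a_\nu$ into ideals,*
$$|2\rho_P|^2\le\sum_\nu R(\mathfrak a_\nu). \tag{6}$$

*Proof.* Let $C_{\mathfrak b}$ be the Casimir eigenvalue of $\mathfrak b$ on $M$, and put $\theta=\frac1m(1-\frac1m)$. Since $p_i=r_i/m$, the central part of the weight $w\rho-\rho$ is $-2\rho_P/m$. Use the orthogonal decomposition $\rho=\rho_L+\rho_P$. The identity $|w\rho|^2=|\rho|^2$ then becomes
$$\sum_{\mathfrak b}C_{\mathfrak b}=\theta\,|2\rho_P|^2. \tag{7}$$

Fix an ideal $\mathfrak a$. For each $E_i$ on which it acts nontrivially, take the level-one integrable module of $\widehat{\mathfrak{sl}}_{r_i}$ with lowest energy space $\Lambda^{p_i}E_{i,o}^*$. Its Sugawara operator $L_0$ acts on that space by $p_i(r_i-p_i)/(2r_i)=\theta r_i/2$.

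The tensor product of these modules is a unitary module for the affinization of $\mathfrak a$. By the coset construction of Goddard, Kent and Olive [GKO], the total $L_0$ minus the Sugawara operator of $\mathfrak a$ is positive semidefinite. On the lowest energy space, this gives
$$\sum_{\mathfrak b\subset\mathfrak a}\frac{C_{\mathfrak b}}{2\,(h_{\mathfrak b}+I_{\mathfrak b}(E))}\le\frac{\theta\,r(\mathfrak a)}2 .$$
Hence $\sum_{\mathfrak b\subset\mathfrak a}C_{\mathfrak b}\le\theta R(\mathfrak a)$. Sum over the $\mathfrak a_\nu$ and compare with (7). ∎

For the Beauville–Donagi and Debarre–Voisin fourfolds, (6) reads $48\le4\cdot12$ and $240\le20\cdot12$.

## 5. Proof of Theorem A

Suppose there is a counterexample, with a hyperkähler component of dimension $2m\ge6$. Choose one with $\dim X$ minimal. Adjunction gives $\det E=K_X^{-1}$, because $X$ has Picard number one.

By Corollary 2.1 and assertion 3 of Theorem B, minimality implies that the general zero locus $Z$ is connected. So Theorem C and (6) apply. In particular,
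$$m\ge3,\qquad m\mid r_i,\qquad m\mid d_j,\qquad d=r+2m\ge9 .$$
Every summand of $E$ therefore has rank at least three.

For classical groups we normalize the invariant form by $(\varepsilon_i,\varepsilon_j)=\delta_{ij}$. Then $h_{\mathfrak{sl}_k}=k$.

### 5.1. Small Schur functors

Let $U$ have rank $k$. For a partition $\lambda$, write $r_\lambda$ for the rank of $\mathbb S_\lambda U^*$ and $I_\lambda$ for its $\mathfrak{sl}_k$-index. Its degree, in units of $\det U^*$, is $c_\lambda=r_\lambda|\lambda|/k$. Put
$$\phi_\lambda=r_\lambda(|\lambda|-1).$$
Call $\lambda$ *higher* if $|\lambda|\ge2$ and $r_\lambda>1$. The following list is a variant of those in [Kü, B].

**Lemma 5.1.** *For $k\ge3$, the higher partitions with $\phi_\lambda\le k(k+2)$ are the following.*

| $\lambda$ | $r_\lambda$ | $c_\lambda$ | $I_\lambda$ |
|---|---|---|---|
| $(1^2)$ | $k(k-1)/2$ | $k-1$ | $k-2$ |
| $(2)$ | $k(k+1)/2$ | $k+1$ | $k+2$ |
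| $(1^{k-1})$, $k\ge4$ | $k$ | $k-1$ | $1$ |
| $(2,1^{k-1})$ | $k$ | $k+1$ | $1$ |
| $(1^3)$, $k=5$ | $10$ | $6$ | $3$ |
| $(2^{k-1},1)$, $k=3,4$ | $k$ | $2k-1$ | $1$ |
| $(1^3)$, $k=6$ | $20$ | $10$ | $6$ |
| $(1^4)$, $k=6$ | $15$ | $10$ | $4$ |

*Proof.* The case $|\lambda|=2$ gives the first two rows. If $|\lambda|\ge3$, then $r_\lambda\le k(k+2)/2<k^2-1$. Up to duality, the nontrivial irreducible $\mathfrak{sl}_k$-modules of dimension less than $k^2-1$ are $\mathbb C^k$, $\Lambda^2$, $\operatorname{Sym}^2$, and $\Lambda^3$ for $k=6,7,8$ [AVE]. Each determinant twist adds $k$ to $|\lambda|$. Substituting in the inequality leaves the listed cases. ∎

Every entry satisfies
$$c_\lambda\ge k-1,\qquad r_\lambda\le kc_\lambda/2,\qquad k+I_\lambda\le2c_\lambda. \tag{8}$$
The last two inequalities also hold for nonzero direct sums of entries.

Since $\phi_\lambda\le k(c_\lambda-1)$, every higher partition with $c_\lambda\le k+3$ is in the table. For $k=2$, the condition $r_\lambda\ge3$ forces $c_\lambda\ge3$. Equality holds only for $\lambda=(2)$, which also satisfies (8).

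### 5.2. Schur functors of $U^*$ on a Grassmannian

We show, without using minimality, that $E=\bigoplus\mathbb S_{\lambda_i}U^*$ on $\mathrm{Gr}(k,k+l)$ cannot have a hyperkähler general zero locus with $m\ge3$. The weight count is modelled on [DM].

Here $M=\mathbb S_\nu U$ for a partition $\nu$. By Bott's theorem, this bundle has nonzero invariant cohomology only if
$$\nu=\big((l+j)^j,\ j^{\,k-j}\big)$$
for some $j$, and the cohomology is then in degree $jl$. Hence $k=jm$. The rank and degree of $E$ give
$$\sum_i\phi_{\lambda_i}=k(k+l)-(kl-2m)=k^2+2m\le k(k+2). \tag{9}$$
So every higher summand is in the table.

Call the sum of the last $k-j$ coordinates of a weight its *tail*. The weight $\nu$ is a sum of weights of distinct basis vectors, with $r_i/m$ of them taken from the $i$th summand. Let $\tau_i\ge0$ be the total tail contributed by that summand. Then
$$\sum_i\tau_i=j(k-j).$$

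The last three rows of the table are impossible:

- For $(2^{k-1},1)$, we have $\tau_i\ge j(2(k-j)-1)>j(k-j)$.
- For $(1^3)$ with $k=6$, the number $m$ would divide $6$ and $20$.
- For $(1^4)$ with $k=6$, we have $m=3$, $j=2$ and $\tau_i\ge10>8$.

The other rows give the following bounds.

- For the first two rows, at most $j(j\mp1)/2$ of the $j(k\mp1)/2$ chosen weights have zero tail. So $\tau_i\ge j(k-j)/2$.
- For the third, fourth and fifth rows, $\tau_i$ is at least $j(k-j-1)$, $j(k-j)$ and $4$ respectively. Each of these exceeds $j(k-j)/2$.

A summand from rows three to five would thus be the only higher summand. These rows have $\phi_\lambda\le k^2$, contradicting (9).

So there are at most two higher summands, and they are quadratic. By (9), they are two copies of $\operatorname{Sym}^2U^*$. The remaining summands are copies of $U^*$, which cut the ambient space down to $\mathbb C^{2k+2}$. Thus $Z$ is the variety of maximal linear subspaces of a smooth intersection of two quadrics in $\mathbb P^{2k+1}$. This is an abelian variety [R, DR], a contradiction.

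### 5.3. Arbitrary bundles on a Grassmannian

Let $X=\mathrm{Gr}(k,k+l)$ with $k\le l$, and let $Q$ be the quotient bundle. We have $k\ge2$, because for $k=1$ every irreducible bundle of rank less than $d$ is a line bundle.

Since $r<kl$, each summand is a Schur functor of $U^*$ or of $Q$. Write $E=E_U\oplus E_Q$, with degrees $c_U+c_Q=k+l$. By §5.2 and duality, both parts are nonzero. Thus $d\ge4m$, and so $l\ge4$.

Neither $U^*$ nor $Q$ is a summand, by minimality, because each cuts out a smaller Grassmannian. By §5.1, $c_U\ge k-1$ and $c_Q\ge l-1$. Hence $c_U\le k+1$ and $c_Q\le l+1$. It follows that $E_Q$ is irreducible and comes from the first five rows of the table, with $l$ in place of $k$.

The centre of $\mathrm{SL}_{k+l}$ fixes $t$. Therefore $k+l$ divides $(kc_U-lc_Q)/m=(k+l)(k-c_Q)/m$, which means
$$m\mid k-c_Q. \tag{10}$$

There are four possibilities.

- If $E_Q=\operatorname{Sym}^2Q$, then $Z\ne\emptyset$ forces $l=k$. This contradicts (10).
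- If $E_Q=\Lambda^2Q$, then $Z\neq\emptyset$ forces $l\le k+1$, and (10) gives $l=k+1$. Now $E_Q$ cuts out the Lagrangian Grassmannian of $\mathbb C^{2k}$, on which $E_U$ is admissible. This contradicts minimality.
- If $E_Q=\Lambda^3Q$ with $l=5$, then $m$ divides $10$ and $6-k$. This is impossible for $2\le k\le5$.
- Otherwise $E_Q$ has rank $l$ and index one. We have $|2\rho_P|^2=kl(k+l)$, and (8) gives $R(\mathfrak{sl}_k)\le kc_U^2$. So (6) yields $kl(k+l)\le k(k+1)^2+l(l+1)$, that is,
$$l(k-1)(k+l+1)\le k(k+1)^2 .$$
This is false whenever $k\ge2$ and $l\ge\max(k,4)$.

### 5.4. Isotropic Grassmannians

Let $X$ parametrize isotropic $k$-planes in $\mathbb C^{2k+u}$. Put $\eta=1$ in the symplectic case and $\eta=-1$ in the orthogonal case. In the orthogonal case $u\ne2$, and we take one component if $u=0$.

We have $[\mathfrak l,\mathfrak l]=\mathfrak{sl}_k\oplus\mathfrak c$, where $\mathfrak c$ is $\mathfrak{sp}_u$ or $\mathfrak{so}_u$. Measure degrees in units of $\det U^*$. Then
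$$\deg E=\iota:=k+u+\eta,\qquad |2\rho_P|^2=k\iota^2,\qquad m\mid k(k+\eta)/2 .$$

An orthogonal $X$ with $k=1$ is a quadric of dimension $u\ge9$. It has no irreducible bundle of rank strictly between $1$ and $u$, so it is excluded. The divisibility now gives $k\ge2$, and $k\ge3$ in the orthogonal case.

**(a) Spinor varieties: $\eta=-1$ and $u\le1$.** Here $k\ge4$. By the list of small modules in the proof of Lemma 5.1, each summand has rank $k$ or $k(k-1)/2$.

If a summand has rank $k(k-1)/2$, then $u=1$ and this summand is all of $E$. Then $R(\mathfrak{sl}_k)=k(k-1)^2<k\iota^2$.

Otherwise $E$ has $a<(k-1)/2+u$ summands, each of rank $k$ and index one. Then $2a\le\iota$ and $k+a<2\iota$, so $R(\mathfrak{sl}_k)=ak(k+a)<k\iota^2$. Both cases contradict (6).

**(b) The summands in the remaining cases.** Each summand is $\mathbb S_\lambda U^*\otimes B_\beta$. Here $\beta=(\beta_1,\beta_2,\dots)$ is a dominant weight of $\mathfrak c$, and $B_\beta$ has highest weight $(\beta_1,\dots,\beta_1;\beta)$ and slope $\beta_1$. The rank $b$ of $B_\beta$ satisfies:

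- if $\beta_1\ge1$, then $b\ge u$ in the symplectic case and $b\ge u-1$ in the orthogonal case;
- if $\beta_1>1$, then $b\ge u+\eta$;
- if $\beta_1=\frac12$, then $b=2^{\lfloor(u-1)/2\rfloor}$.

Suppose that $\beta=0$ for every summand. Sections of $E$ then extend to $\mathrm{Gr}(k,2k+u)$, since each $H^0(X,E_i)$ is irreducible. So $Z$ is a transversal zero locus of $E\oplus\Lambda^2U^*$ or $E\oplus\operatorname{Sym}^2U^*$ on that Grassmannian. This contradicts §5.2.

Next suppose that $\mathfrak{sl}_k$ and $\mathfrak c$ both act nontrivially on one summand. Its degree is at least $b(k\beta_1+1)$. This exceeds $\iota$ unless $\eta=-1$, $u\in\{3,4\}$ and $B_\beta=B$ is a spinor bundle of rank two.

In that case the degree is $r_\lambda+2c_\lambda\le k+3$, which forces $\lambda=(1)$. Counting the remaining degree, we get $E=U^*\otimes B$ for $u=3$, and $E=(U^*\otimes B)\oplus U^*$ for $u=4$. The sum $R(\mathfrak{sl}_k)+R(\mathfrak c)$ is then $3k(k+2)$ or $k(5k+13)$ respectively. Each is less than $k\iota^2$, contradicting (6).

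Hence $E=E_U\oplus E_B$, where $E_U$ is a sum of Schur functors of $U^*$ and $E_B\neq0$ is a sum of twists of bundles $B_\beta$ with $\beta\ne0$. Their degrees satisfy $c_U+c_B=\iota$. The rank bounds above, together with $b\ge3$, give
$$c_B\ge2,\qquad c_U\le k+3,$$
and $c_U\le k+1$ in the symplectic case.

**(c) We have $R(\mathfrak{sl}_k)\le k\iota c_U$.** Let $e$ be the number of summands $U^*$. Since $Z\ne\emptyset$, we have $e\le u+1$ in the symplectic case and $e\le u$ in the orthogonal case. In the latter case, $e=u$ would cut out two smaller spinor varieties, contradicting minimality. So $e+k\le\iota$ in both cases.

If $E_U$ has no higher summand, then $R(\mathfrak{sl}_k)=ek(e+k)\le k\iota c_U$.

Otherwise the higher summands have total degree $c'=c_U-e\ge k-1$, so $e\le4$. By (8),
$$R(\mathfrak{sl}_k)\le\tfrac k2(2e+c')(e+2c')=k\big(c_U^2+\tfrac12ec'\big)\le kc_U(c_U+2)\le k\iota c_U .$$

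**(d) We have $R(\mathfrak c)<k\iota c_B$.** Every simple ideal of $\mathfrak c$ has $h=u+2\eta<\iota$.

Consider a summand with $\beta_1>1$. Then $b\beta_1\le\iota\le k+b$, and $b\ge m$. So every summand satisfies
$$\beta_1\le1+k/m .$$
In particular $\beta_1\le k-1$; for $k=2$ we use that $\beta_1$ is an integer.

If $\mathfrak c$ is simple, the index of $B_\beta$ is the sum of the squares of the first coordinates of its $\mathfrak c$-weights. It is thus at most $b\beta_1^2$. For either simple ideal of $\mathfrak{so}_4$, the index is at most $\frac23b\beta_1(\beta_1+1)$. In all cases, each index of $E_B$ is at most $(k-1)c_B$.

If no summand has $\beta_1=\frac12$, then $\operatorname{rk}E_B\le c_B$. Hence
$$R(\mathfrak c)\le c_B\big(h+(k-1)c_B\big)<k\iota c_B .$$

If some summand has $\beta_1=\frac12$, then its rank is a power of two, so $4\mid m$ and $u\ge5$. Since $m\mid k(k-1)/2$, we get $k\ge8$. Every summand then has $\beta_1\le1+k/4\le k/2-1$. As $\operatorname{rk}E_B\le2c_B$,
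$$R(\mathfrak c)\le2c_B\big(h+(k/2-1)c_B\big)<k\iota c_B .$$

Adding (c) and (d) contradicts (6).

### 5.5. Exceptional groups

We use the numbering and root tables of [Bou]. The sequences $(d_j)$ for $P_1,P_2,\dots$ are as follows. For $E_6$ we omit $P_5$ and $P_6$, which are symmetric to $P_3$ and $P_1$.

| $G$ | $(d_j)$ |
|---|---|
| $G_2$ | (2,1,2), (4,1) |
| $F_4$ | (14,1), (12,6,2), (6,9,2,3), (8,7) |
| $E_6$ | (16), (20,1), (20,5), (18,9,2) |
| $E_7$ | (32,1), (35,7), (30,15,2), (24,18,8,3), (30,15,5), (32,10), (27) |
| $E_8$ | (64,14), (56,28,8), (42,35,14,7), (30,30,20,15,6,5), (40,30,20,10,4), (48,30,16,3), (54,27,2), (56,1) |

Only seven of these sequences have a common divisor $m\ge3$.

For $E_6/P_1$ we have $r\le10$. Since $[\mathfrak l,\mathfrak l]=\mathfrak{so}_{10}$, this forces $r=10$ and $m=3$, which does not divide $16$.

For $E_7/P_7$, the algebra $\mathfrak e_6$ has no nontrivial module of dimension less than $27$.

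For the other cases, let $\omega$ be the fundamental weight of $P$ and let $\iota$ be the Fano index. Normalize the roots to have square length $2$. A summand of highest weight $\lambda$ has slope $(\lambda,\omega)/(\omega,\omega)$. This is at least $\mu=\min_j(\omega_j,\omega)/(\omega,\omega)$, so $r\mu\le\iota$. That inequality excludes three cases:

| $X$ | $m$ | $r$ | $\mu$ | $\iota$ |
|---|---|---|---|---|
| $E_7/P_5$ | 5 | 40 | 1/3 | 10 |
| $E_8/P_2$ | 4 | 84 | 3/8 | 17 |
| $E_8/P_3$ | 7 | 84 | 2/7 | 13 |

For $E_7/P_2$ we have $m=7$, $r=28$ and $|2\rho_P|^2=686$. An $\mathfrak{sl}_7$-module of dimension $28$ has index at most $9$. So (6) gives $686\le28\cdot16$, which is false.

For $E_6/P_3$ we have $m=5$, $r=15$, $\iota=9$, $\mu=2/5$ and $[\mathfrak l,\mathfrak l]=\mathfrak{sl}_2\oplus\mathfrak{sl}_5$. Consider a summand on which $\mathfrak{sl}_2$ acts nontrivially. Its rank is divisible by $5$. So either it has slope at least $2$, or it has rank at least $10$ and slope at least $9/10$. Either alternative makes $\deg E>9$.

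Thus only $\mathfrak{sl}_5$ acts, with index at most $7$. Now (6) gives $270\le15\cdot12$, which is false.

This exhausts all cases and proves Theorem A. ∎
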